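\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bS}[1]{\mathbf{\Sigma}^{0}_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^{0}_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^{0}_{#1}}

\begin{document}

\title{A Short Proof of the Boundedness Principle for Hjorth Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drucker proved that the orbit equivalence relation of a Polish group action is Borel on an invariant Borel set exactly when the Hjorth ranks are bounded on that set. We give a short proof, by comparing both conditions with the length of the Borel hierarchy modulo the sets that are meager in an orbit. The proof needs neither Effros' theorem, nor a change of topology that keeps the action continuous, nor a back-and-forth construction of group elements.
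\end{abstract}

\maketitle

\section{Introduction}

Scott \cite{Scott} attached to every countable structure a countable ordinal, its rank. Becker and Kechris \cite{BK} showed that isomorphism is Borel on the models of a theory precisely when their ranks have a countable bound. Hjorth \cite{Hj2} extended Scott's analysis to continuous actions of arbitrary Polish groups. He defined relations $\leq_\alpha$ and a rank $\delta(x)$, which we recall in Sections 3 and 4, and asked whether the same boundedness principle holds. Drucker \cite{Dr1,Dr2} proved that it does:

\begin{thm}[Drucker]\label{main}
Suppose that a Polish group $G$ acts continuously on a Polish space $X$, and that $\mathbb{B}\subseteq X$ is invariant and Borel. The orbit equivalence relation $E_G^{\mathbb{B}}$ on $\mathbb{B}$ is Borel if and only if $\sup_{x\in\mathbb{B}}\delta(x)<\omega_1$.
\end{thm}

In \cite{Dr1}, the ranks are bounded by estimating the Borel complexity of the sets $U\cdot x$, for $U\subseteq G$ open. The estimate rests on two substantial theorems: Hjorth's sharpening \cite{Hj1} of the Becker--Kechris theorem on refining the topology of a $G$-space, and Effros' open mapping theorem \cite{Ef}. The converse goes through auxiliary equivalence relations $\equiv_\alpha$, several stepping-up lemmas, a back-and-forth proof of a Scott isomorphism theorem, and a theorem of Sami \cite{Sami}.

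The proof below uses none of these. It is organized around one question: how many levels of the Borel hierarchy are needed to represent every Borel set, up to a set that is meager in the orbit $G\cdot x$? Section 3 recalls that $\leq_\alpha$ compares the $\bP{\alpha}$ sets that hold generically. From this we show in Section 4 that $\delta(x)$ answers the question to within one level. Luzin's separation theorem then gives
\[
G\cdot x=\{y\ :\ (y,G)\leq_{\delta(x)+2}(x,G)\},
\]
which is one half of Theorem \ref{main}. For the other half, we show in Section 5 that $\alpha$ levels suffice when the orbit is $\bP{\alpha+1}$. This is a direct application of the Baire category theorem. The resulting bound $\delta(x)\leq\alpha$ is one lower than the bound in \cite{Dr1}. Besides elementary Baire category, we quote only Facts \ref{luzin} and \ref{kuratowski}, two textbook results that do not involve groups.

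Several ingredients come from earlier work. The contents of Section 3 are due to Hjorth and appear in \cite{Dr1}; see also \cite{Al}. We include the proofs for completeness. The ideal we use is the standard ideal of an orbit. Closing a Polish topology under Vaught transforms, as in Lemma \ref{topology}, is the opening step of the Becker--Kechris theorem \cite{BK}; see \cite{Sami,Hj1,Ch} for its levelwise versions. The hard part of that theorem, producing a Polish topology for which the action is continuous, is the part we avoid. The statement of Proposition \ref{key} can be extracted from Drucker's argument, and for countable structures it corresponds to one implication in a theorem of Montalb\'an \cite{Mo}, proved there by omitting types. Solecki \cite{So} has related stabilization theorems for transfinite sequences of topologies. Our contribution is the direct proof of Proposition \ref{key} and the route through Section 4.

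\section{Preliminaries}

Fix a continuous action of a Polish group $G$ on a Polish space $X$. Fix also any countable basis $\mathfrak{B}_0$ of $G$ consisting of nonempty sets, and call its members \emph{basic}. The letters $U,V,W$ always denote nonempty open subsets of $G$. All ordinals are countable and at least $1$, and Borel classes always refer to the original topology of $X$.

\subsection{Descriptive Set Theory}

\begin{fact}[Luzin; {\cite[14.7]{Ke}}]\label{luzin}
If two analytic subsets of $X$ are disjoint, then some Borel set contains the first and misses the second.
\end{fact}

\begin{fact}[Kuratowski; {\cite[22.18, 13.3]{Ke}}]\label{kuratowski}
\begin{enumerate}
\item Given countably many $\bS{\alpha}$ subsets of $X$, there is a finer Polish topology on $X$ that contains them and consists of $\bS{\alpha}$ sets.
\item The union of an increasing sequence of Polish topologies on $X$ generates a Polish topology.
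\end{enumerate}
\end{fact}

Part (1) is usually stated for $\bD{\alpha}$ sets. Our version follows, since for $\alpha>1$ a $\bS{\alpha}$ set is a countable union of $\bD{\alpha}$ sets, and for $\alpha=1$ there is nothing to prove.

\subsection{Vaught Transforms and Null Sets}

For a Borel set $A\subseteq X$ and $x\in X$, put
\[
A_x=\{g\in G\ :\ g\cdot x\in A\}.
\]
Call $A$ \emph{$x$-null} if $A_x$ is meager, and \emph{$x$-conull} if $A_x$ is comeager. The $x$-null sets form a $\sigma$-ideal of Borel sets. This ideal depends only on the orbit of $x$, because $A_{g\cdot x}=A_xg^{-1}$. Two Borel sets are \emph{$x$-equivalent} if their symmetric difference is $x$-null.

We say that $(x,U)$ \emph{forces} $A$ if $A_x$ is comeager in $U$. This property is preserved by shrinking $U$ and by enlarging $A$. A pair forces a countable intersection exactly when it forces every term, and no pair forces two disjoint sets. By the Baire property of $A_x$,
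\begin{equation}\label{bp}
A_x\text{ is nonmeager in }U\iff (x,U')\text{ forces }A\text{ for some basic }U'\subseteq U.
\end{equation}

The \emph{Vaught transform} \cite{Va} of $A$ is
\[
A^{\triangle W}=\{x\ :\ A_x\text{ is nonmeager in }W\}.
\]
It commutes with countable unions, both in $A$ and in $W$. If $A$ is $\bS{\alpha}$, then so is $A^{\triangle W}$. Indeed, $A^{\triangle W}=W^{-1}\cdot A$ for open $A$. For the induction step, \eqref{bp} shows that $(\bigcup_nA_n)^{\triangle W}$ is the union of the sets $X\setminus(X\setminus A_n)^{\triangle W'}$ over all $n$ and all basic $W'\subseteq W$.

\subsection{Finer Topologies}

\begin{lem}\label{topology}
Any countably many $\bS{\alpha}$ sets belong to a finer Polish topology $\tau\subseteq\bS{\alpha}$ on $X$ such that $A^{\triangle W}\in\tau$ for all $A\in\tau$ and all $W$.
\end{lem}

\begin{proof}
Apply Fact \ref{kuratowski}(1) to the given sets to obtain $\tau_0$. Given $\tau_n$, choose a countable basis $\mathcal{A}_n$ for it. Apply the same fact to the sets $A$ and $A^{\triangle W}$, for $A\in\mathcal{A}_n$ and $W$ basic, to obtain $\tau_{n+1}\supseteq\tau_n$. The topology $\tau$ generated by $\bigcup_n\tau_n$ is Polish and has the countable basis $\bigcup_n\mathcal{A}_n$. Hence $\tau\subseteq\bS{\alpha}$, and $\tau$ is closed under the transforms because they commute with countable unions.
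\end{proof}

The action need not be continuous with respect to $\tau$.

\section{Hjorth Analysis}

\begin{defn}[Hjorth]
For $x,y\in X$, define recursively:
\begin{itemize}
\item $(x,U)\leq_1(y,V)$ when $\overline{U\cdot x}\subseteq\overline{V\cdot y}$;
\item $(x,U)\leq_{\alpha+1}(y,V)$ when every $U'\subseteq U$ admits a $V'\subseteq V$ with $(y,V')\leq_\alpha(x,U')$;
\item $(x,U)\leq_\lambda(y,V)$, for limit $\lambda$, when $(x,U)\leq_\alpha(y,V)$ for all $\alpha<\lambda$.
\end{itemize}
\end{defn}

\begin{prop}[Hjorth]\label{forcing}
$(x,U)\leq_\alpha(y,V)$ if and only if every $\bP{\alpha}$ set forced by $(y,V)$ is forced by $(x,U)$.
\end{prop}

\begin{proof}
Let $T_\alpha(x,U)$ be the family of $\bP{\alpha}$ sets forced by $(x,U)$. We argue by induction. The case $\alpha=1$ holds because $(x,U)$ forces a closed set exactly when that set contains $U\cdot x$. The limit case holds because a $\bP{\lambda}$ set is a countable intersection of sets from lower levels.

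For the successor case, recall that a $\bP{\alpha+1}$ set is a countable intersection of $\bS{\alpha}$ sets. So $T_{\alpha+1}(y,V)\not\subseteq T_{\alpha+1}(x,U)$ if and only if the complement of some $\bP{\alpha}$ set $H$ is forced by $(y,V)$ but not by $(x,U)$. By \eqref{bp}, this says:
\[
\exists U'\subseteq U\ \ \exists H\in T_\alpha(x,U')\ \ \forall V'\subseteq V\quad H\notin T_\alpha(y,V').
\]
The last two quantifiers can be exchanged: given a witness $H$ for each basic $V'$, the intersection of these witnesses serves for all $V'$. The statement therefore says that for some $U'\subseteq U$, no $V'\subseteq V$ satisfies $T_\alpha(x,U')\subseteq T_\alpha(y,V')$. By the induction hypothesis, this is $(x,U)\not\leq_{\alpha+1}(y,V)$.
\end{proof}

In particular, the relations $\leq_\alpha$ decrease with $\alpha$, and $(x,U)\leq_\alpha(y,V)$ is preserved by shrinking $U$ and enlarging $V$.

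\begin{cor}\label{borel}
For fixed $\alpha,U,V$, the set $\{(x,y):(x,U)\leq_\alpha(y,V)\}$ is Borel.
\end{cor}

\begin{proof}
For $\alpha=1$ the condition is that $x\in U^{-1}\cdot O$ implies $y\in V^{-1}\cdot O$, for each $O$ in a countable basis of $X$. At successor stages, the preceding observation lets us restrict $U'$ and $V'$ to basic sets. So the recursion involves only countable unions and intersections.
\end{proof}

\section{Hjorth Rank}

\begin{defn}\label{rank}
The \emph{Hjorth rank} $\delta(x)$ is the least $\alpha$ such that
\begin{equation}\label{step}
(x,V_0)\leq_\alpha(x,V_1)\ \Longrightarrow\ (x,W_0)\leq_{\alpha+1}(x,W_1)
\end{equation}
whenever $V_0,V_1,W_0,W_1$ are basic, $\overline{W_0}\subseteq V_0$ and $\overline{V_1}\subseteq W_1$.
\end{defn}

This is the definition used in \cite{Dr1}. Such an $\alpha$ exists, since on the countably many pairs $(x,U)$ with $U$ basic, the decreasing relations $\leq_\alpha$ and $\leq_{\alpha+1}$ must agree for some $\alpha$.

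\begin{prop}\label{collapse}
Let $x\in X$.
\begin{enumerate}
\item If every Borel set is $x$-equivalent to a $\bP{\alpha}$ set, then $\delta(x)\leq\alpha$.
\item Every $\bP{\delta(x)+1}$ set is $x$-equivalent to a $\bS{\delta(x)+1}$ set.
\end{enumerate}
\end{prop}

\begin{proof}
We omit $x$ from the pairs, and use Proposition \ref{forcing} throughout.

(1) Equivalent sets are forced by the same open sets. So if $V_0\leq_\alpha V_1$, then every Borel set forced by $V_1$ is forced by $V_0$. Hence $V_0\leq_{\alpha+1}V_1$, and \eqref{step} follows.

(2) Let $\alpha=\delta(x)$ and let $D$ be $\bP{\alpha+1}$. Call a basic set $V_1$ \emph{good} if its closure lies in a basic set $W_1$ that forces $D$. Fix such $V_1$ and $W_1$.

Let $V_0$ be any basic set that forces $X\setminus D$, and take a basic $W_0$ with $\overline{W_0}\subseteq V_0$. The set $D$ witnesses $W_0\not\leq_{\alpha+1}W_1$, so $V_0\not\leq_\alpha V_1$ by \eqref{step}. Thus some $\bP{\alpha}$ set is forced by $V_1$ and not by $V_0$. Intersecting these sets over all such $V_0$, we get a $\bP{\alpha}$ set $H(V_1)$ that is forced by $V_1$ and by no such $V_0$. No basic set can then force $H(V_1)\setminus D$, so this set is $x$-null by \eqref{bp}.

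Let $H$ be the union of the sets $H(V_1)$ over all good $V_1$. Then $H$ is $\bS{\alpha+1}$ and $H\setminus D$ is $x$-null. A basic set forcing $D\setminus H$ would contain a good $V_1$, which would force both $H$ and $X\setminus H$. So $D\setminus H$ is $x$-null as well.
\end{proof}

\begin{lem}\label{inner}
Every $x$-conull Borel set contains an $x$-conull $\bP{\delta(x)+2}$ set.
\end{lem}

\begin{proof}
Let $\beta=\delta(x)+1$. Consider the Borel sets that agree with some $\bP{\beta}$ set $A$ outside some $x$-null $\bS{\beta+1}$ set $N$. This family contains the closed sets and is closed under countable intersections. It is also closed under complements. Indeed, Proposition \ref{collapse}(2) gives a $\bS{\beta}$ set $H$ that is $x$-equivalent to $A$. The symmetric difference of $A$ and $H$ is an $x$-null $\bS{\beta+1}$ set, so we may add it to $N$ and replace $A$ by $X\setminus H$.

Hence every Borel set $D$ is in the family. If $D$ is $x$-conull, then $A\setminus N=D\setminus N$ is the required subset.
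\end{proof}

\begin{thm}\label{orbit}
If $\gamma\geq\delta(x)+2$, then $G\cdot x=\{y:(y,G)\leq_\gamma(x,G)\}$.
\end{thm}

\begin{proof}
The pair $(y,G)$ forces exactly the $y$-conull sets. If $y\in G\cdot x$, these are the $x$-conull sets, so $(y,G)\leq_\gamma(x,G)$ by Proposition \ref{forcing}.

If $y\notin G\cdot x$, the two orbits are disjoint analytic sets, so some Borel set contains $G\cdot x$ and misses $G\cdot y$. By Lemma \ref{inner}, it has an $x$-conull $\bP{\gamma}$ subset. This subset is forced by $(x,G)$ and not by $(y,G)$.
\end{proof}

\section{Hjorth Rank and Borel Orbit Equivalence Relations}

It remains to bound the rank in terms of the complexity of the orbit.

\begin{prop}\label{key}
If $G\cdot x$ is $\bP{\alpha+1}$, then every Borel set is $x$-equivalent to a $\bS{\alpha}$ set. Consequently $\delta(x)\leq\alpha$.
\end{prop}

\begin{proof}
We write ``null'' for ``$x$-null''. The orbit is a countable intersection of $\bS{\alpha}$ sets. Let $\tau$ be given by Lemma \ref{topology} for these sets, so that $G\cdot x$ is $G_\delta$ in $\tau$. Remove from $G\cdot x$ all null $\tau$-open sets, and call what remains $Y$. Since $\tau$ is second countable, $Y$ is conull. It is also $G_\delta$ in $\tau$, so $(Y,\tau)$ is a nonempty Polish space. By construction,
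\begin{equation}\label{support}
\text{a $\tau$-open set meets $Y$ if and only if it is not null.}
\end{equation}

\smallskip
\noindent\emph{Claim. If $D\in\tau$ and $D\cap Y$ is dense in $(Y,\tau)$, then $D$ is conull.}
\smallskip

For each Borel set $A$, choose an open set $\widehat{A}\subseteq G$ that differs from $A_x$ by a meager set. We have $g\cdot x\in A^{\triangle W}$ exactly when $A_x$ is nonmeager in $Wg$, that is, when $Wg$ meets $\widehat{A}$. Thus
\begin{equation}\label{transform}
(A^{\triangle W})_x=W^{-1}\widehat{A}.
\end{equation}

We first show that $D^{\triangle W}$ is dense in $Y$ for every $W$. Suppose that $A\in\tau$ meets $Y$, so that $\widehat{A}\neq\emptyset$. By \eqref{transform}, the $\tau$-open set $A^{\triangle W^{-1}}$ is not null. It therefore meets $Y$, and by density it meets $D\cap Y$. Now \eqref{support} and \eqref{transform} give
\[
A^{\triangle W^{-1}}\cap D\text{ meets }Y
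\iff W\widehat{A}\cap\widehat{D}\neq\emptyset
\iff \widehat{A}\cap W^{-1}\widehat{D}\neq\emptyset
\iff A\cap D^{\triangle W}\text{ meets }Y.
\]
So $A$ meets $D^{\triangle W}\cap Y$, as required.

Each $D^{\triangle W}$ is $\tau$-open, so by the Baire category theorem some $y\in Y$ lies in $D^{\triangle W}$ for every basic $W$. The Borel set $D_y$ is then nonmeager in every basic set, hence comeager. Thus $D$ is $y$-conull. Since $y\in Y\subseteq G\cdot x$, it is $x$-conull, and the claim is proved.

\smallskip
Now let $C\subseteq X$ be Borel. By the Baire property in $(Y,\tau)$, it agrees with some $A\in\tau$ on a set $Y\cap\bigcap_nD_n$, where each $D_n$ is as in the claim. That set is conull, so $C$ is $x$-equivalent to the $\bS{\alpha}$ set $A$. Taking complements, every Borel set is also $x$-equivalent to a $\bP{\alpha}$ set, and Proposition \ref{collapse}(1) gives $\delta(x)\leq\alpha$.
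\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $E_G^{\mathbb{B}}$ is Borel, then it is a $\bP{\alpha+1}$ subset of $X\times X$ for some $\alpha$. For $x\in\mathbb{B}$, its section at $x$ is $G\cdot x$, which is therefore $\bP{\alpha+1}$. Proposition \ref{key} gives $\delta(x)\leq\alpha$.

Conversely, if $\delta(x)\leq\alpha$ for all $x\in\mathbb{B}$, then Theorem \ref{orbit} gives
\[
E_G^{\mathbb{B}}=\{(x,y)\in\mathbb{B}\times\mathbb{B}\ :\ (y,G)\leq_{\alpha+2}(x,G)\}.
\]
This set is Borel by Corollary \ref{borel}.
\end{proof}

We also recover Drucker's solution \cite{Dr1} of a conjecture of Hjorth.

\begin{cor}
Every orbit $G\cdot x$ is $\bP{\delta(x)+2}$. For limit $\lambda$, the set of those $x$ whose orbit is $\bP{\alpha}$ for some $\alpha<\lambda$ equals $\{x:\delta(x)<\lambda\}$, and is Borel.
\end{cor}

\begin{proof}
By Theorem \ref{orbit} and Corollary \ref{borel}, $G\cdot x$ is Borel. By Lemma \ref{inner}, it contains an $x$-conull $\bP{\delta(x)+2}$ set $C$. Then $X\setminus G\cdot x=(X\setminus C)^{\triangle G}$ is $\bS{\delta(x)+2}$. Together with Proposition \ref{key}, this gives the equality of the two sets. Finally, $\delta(x)<\lambda$ says that the condition in Definition \ref{rank} holds for some $\alpha<\lambda$, and this is Borel in $x$ by Corollary \ref{borel}.
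\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Allison, \emph{Non-Archimedean TSI Polish groups and their potential Borel complexity spectrum}, arXiv:2010.05085.

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem{Ch} R. Chen, \emph{Structural, point-free, non-Hausdorff topological realization of Borel groupoid actions}, arXiv:2209.06319.

\bibitem{Dr1} O. Drucker, \emph{Hjorth analysis of general Polish group actions}, arXiv:1512.06369, 2015.

\bibitem{Dr2} O. Drucker, \emph{A boundedness principle for the Hjorth rank}, Arch. Math. Logic \textbf{61} (2022).

\bibitem{Ef} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. \textbf{81} (1965), 38--55.

\bibitem{Hj1} G. Hjorth, \emph{Sharper changes in topologies}, Proc. Amer. Math. Soc. \textbf{127} (1999), 271--278.

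\bibitem{Hj2} G. Hjorth, \emph{The fine structure and Borel complexity of orbits}, unpublished manuscript, 2010.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Mo} A. Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5427--5436.

\bibitem{Sami} R. L. Sami, \emph{Polish group actions and the Vaught conjecture}, Trans. Amer. Math. Soc. \textbf{341} (1994), 335--353.

\bibitem{Scott} D. Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, in: The Theory of Models, North-Holland, 1965, 329--341.

\bibitem{So} S. Solecki, \emph{Transfinite sequences of topologies, descriptive complexity, and approximating equivalence relations}, arXiv:1908.10480.

\bibitem{Va} R. Vaught, \emph{Invariant sets in topology and logic}, Fund. Math. \textbf{82} (1974), 269--294.

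\end{thebibliography}

\end{document}
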